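\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bottom=2.5cm,top=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fh{\mathfrak{h}}
\def\fv{\mathfrak{v}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\heis{\mathbb{H}}
\def\cS{\mathcal{S}}
\def\mix{L^r_\fv L^q_t L^p_\fh}

\title[A short proof of refined Strichartz estimates]
{A short proof of the refined Strichartz estimates\\
in Heisenberg and $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Strichartz estimates of Barilari and Flynn for the
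Schr\"odinger and wave equations on $H$-type groups, in their whole range of
exponents and including the Besov endpoints.

On each eigenspace of the twisted Laplacian the evolution is a Euclidean one in
the central variable. We estimate it there by the Stein--Tomas and Sobolev
inequalities, and sum over the eigenspaces by Cauchy--Schwarz. The proof uses no
representation theory, no restriction theorem on the group, no sharp bounds for
spectral projectors and no Littlewood--Paley inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Free Schr\"odinger waves in $\R^n$ with integrable data decay like $|t|^{-n/2}$.
The usual way to the Strichartz estimates
\[
\|u\|_{L^q_tL^p_x}\le C\|u_0\|_{H^\sigma}
\]
starts from this decay. That way is closed on the Heisenberg group $\heis^d$,
where Bahouri, G\'erard and Xu \cite{BGX00} found solutions which move rigidly
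along the center.

Such a solution does, however, leave each horizontal slice. One may therefore
integrate first in the horizontal variable $x\in\fh$, then in time, and last in
the central variable $z\in\fv$, that is, use the norms
\[
\|u\|_{\mix}=\Big\|\,\big\|\,\|u(t,x,z)\|_{L^p_x}\big\|_{L^q_t}\Big\|_{L^r_z}.
\]
Bahouri, Barilari and Gallagher \cite{BBG21} obtained estimates in these norms
for radial data on $\heis^d$. Barilari and Flynn \cite{BF} proved them for all
data and on all $H$-type groups. The purpose of this note is to give a simpler
proof of the three main theorems of \cite{BF}.

\subsection{The Heisenberg group}
Let $\Delta_H$ be the sub-Laplacian and $Q$ the homogeneous dimension. We consider
\begin{equation}\label{eq:S}
i\partial_tu-\Delta_Hu=f,\qquad u|_{t=0}=u_0 .
\end{equation}
The data are measured in the norms defined in Section~\ref{s:prel}, according to
the rule
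\[
Y^s=\dot H^s\quad\text{if } q<\infty,\qquad\qquad
Y^s=\dot B^s_{2,1}\quad\text{if } q=\infty .
\]

\begin{theorem}\label{t:1}
Let $2<p\le q\le\infty$ and $\sigma=\frac Q2-\frac2q-\frac{2d}p$, where $Q=2d+2$.
The solution of \eqref{eq:S} on $\heis^d$ satisfies
\[
\|u\|_{L^\infty_\fv L^q_tL^p_\fh}\le
C\big(\|u_0\|_{Y^\sigma}+\|f\|_{L^1_tY^\sigma}\big).
\]
If $q<\infty$, the same holds with $H^\sigma$ in place of $Y^\sigma$.
\end{theorem}

\subsection{$H$-type groups}
Let now $G$ be an $H$-type group with $\dim\fh=2d$ and $\dim\fv=m$, so that
$Q=2d+2m$. We call $(r,p,q)\in[2,\infty]^3$ \emph{admissible} if
\begin{equation}\label{eq:adm}
p\le q,\qquad p\le r,\qquad \frac1r\le\frac{m-1}{2(m+1)},\qquad (m,p)\ne(1,2).
\end{equation}

\begin{theorem}\label{t:2}
Let $(r,p,q)$ be admissible and $\sigma=\frac Q2-\frac2q-\frac{2d}p-\frac{2m}r$.
The solution of \eqref{eq:S} on $G$ satisfies
\[
\|u\|_{\mix}\le C\big(\|u_0\|_{Y^\sigma}+\|f\|_{L^1_tY^\sigma}\big).
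\]
If $q<\infty$, the same holds with $H^\sigma$ in place of $Y^\sigma$.
\end{theorem}

Theorem~\ref{t:1} is the case $m=1$. Since $p=\infty$ forces $q=\infty$, the
Besov norm appears for exactly the same exponents as in \cite{BF}.

\subsection{The wave equation}
The same argument applies to
\begin{equation}\label{eq:W}
\partial_t^2u-\Delta_Hu=f,\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0).
\end{equation}

\begin{theorem}\label{t:3}
Let $(r,p,q)$ be admissible and $\sigma=\frac{Q-2}2-\frac1q-\frac{2d}p-\frac{2m}r$.
The solution of \eqref{eq:W} on $G$ satisfies
\begin{equation}\label{eq:W1}
\|u\|_{\mix}\le
C\big(\|u_0\|_{Y^{\sigma+1}}+\|v_0\|_{Y^\sigma}+\|f\|_{L^1_tY^\sigma}\big).
\end{equation}
If $q<\infty$ and $\sigma\ge0$, then also
\begin{equation}\label{eq:W2}
\|u\|_{\mix}\le
C\big(\|\nabla_Hu_0\|_{H^\sigma}+\|v_0\|_{H^\sigma}+\|f\|_{L^1_tH^\sigma}\big).
\end{equation}
\end{theorem}

\subsection{Link with the half-wave equation}
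Write $L=-\Delta_H$ and $N_k=2k+d$. The three theorems follow from the cases
$a=1$ and $a=1/2$ of one estimate.

\begin{proposition}\label{p:main}
Let $(r,p,q)$ be admissible, $a>0$ and
$s=\frac Q2-\frac{2a}q-\frac{2d}p-\frac{2m}r$. Then
\[
\|e^{\pm itL^a}g\|_{\mix}\le C\|g\|_{Y^s},\qquad g\in L^2(G).
\]
\end{proposition}

The space $L^2(G)$ is an orthogonal sum of subspaces indexed by $k\in\N$, and on
the $k$-th one $L$ acts as $N_k|D_z|$. There the Schr\"odinger equation is, for
each fixed $x$, a half-wave equation in $\R^m$ with speed $N_k$. We apply a
Euclidean estimate in $(t,z)$ and then a Bernstein inequality in $x$. This proves
the proposition on the $k$-th subspace with constant $CN_k^{-\gamma}$, where
\begin{equation}\label{eq:gamma}
\gamma=\beta+\theta,\qquad \beta=\frac m2-\frac mr,\qquad
\theta=\frac12-\frac1p .
\end{equation}
These constants are square summable, because \eqref{eq:adm} gives
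\begin{equation}\label{eq:sum}
\beta\ge\frac m{m+1}\ge\frac12,\qquad\text{and}\qquad \gamma>\frac12
\quad\text{since }(m,p)\neq(1,2).
\end{equation}

\subsection{Link with the literature}
In \cite{BF} the solution is viewed as the group Fourier transform of an
operator-valued measure. A $TT^*$ argument reduces a frequency localized estimate
to the restriction theorem of Casarino and Ciatti \cite{CC13}, combined with the
sharp projector bounds of Koch and Ricci \cite{KR07}. The frequency pieces are
then added up by a mixed norm Littlewood--Paley inequality.

None of these steps is needed here, for two reasons. First, the Sobolev
inequality in time is scale invariant and can be applied at each point $(x,z)$,
so for $q<\infty$ all frequencies are treated at once. Second, the condition
$\gamma>1/2$ only calls for the elementary $L^2\to L^\infty$ bound on the
projectors. The deepest result we quote is the Euclidean Stein--Tomas theorem. It
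also underlies \cite{CC13}, and it is not needed for $\heis^d$.

The ingredients have earlier sources. The splitting into transport equations when
$m=1$ is found in \cite{BGX00} and in G\'erard and Grellier \cite{GG10}. The work
closest to ours in method is that of Burq and Latocca \cite{BL26} on
Baouendi--Grushin operators. They apply half-wave estimates on each Hermite mode
and sum by Cauchy--Schwarz, under the analogue of the condition $\beta>1/2$. Their
norms have the time variable outermost and their estimates rely on dispersion,
which for the Schr\"odinger equation requires a vertical dimension of at least two.

The pairing of Fourier restriction in the center with projector bounds in $x$
goes back to M\"uller \cite{Mu90}, and for $m>1$ to Liu and Wang \cite{LW11} and
to \cite{CC13}. That non-sharp projector bounds suffice when $p>2$ is known from
the proofs of M\"uller's theorem, see \cite{Th98}. Lemma~\ref{l:landau} is the
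classical computation of the Landau levels \cite{La30}. Lemma~\ref{l:half} is a
standard argument from the Euclidean theory of smoothing and maximal estimates,
compare \cite{KPV91,RV08}. Our contribution is to show that these two lemmas
already give the full results of \cite{BF}.

\subsection{Plan of the paper}
Section~\ref{s:prel} fixes the notation and Section~\ref{s:fourier} diagonalizes
$L$. Proposition~\ref{p:main} is proved in Section~\ref{s:proof}, and the theorems
are deduced in Sections~\ref{s:schro} and~\ref{s:wave}. Appendix~\ref{s:app},
which is not used in the proofs, shows that the condition $p\le r$, and for $m=1$
the condition $p\le q$, cannot be removed from Theorem~\ref{t:2}.

\section{Preliminaries}\label{s:prel}

In exponential coordinates $G=\fh\times\fv=\R^{2d}\times\R^m$, with the product
\[
(x,z)(y,z')=\big(x+y,\,z+z'+\tfrac12[x,y]\big),\qquad
\lambda\cdot[x,y]=x\cdot J_\lambda y\quad(\lambda\in\R^m).
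\]
The matrices $J_\lambda$ are skew-symmetric, and the $H$-type condition is
$J_\lambda^2=-|\lambda|^2I$. The horizontal left-invariant fields are
$X_j=\partial_{x_j}+\frac12[x,e_j]\cdot\nabla_z$. We set
$\nabla_H=(X_1,\dots,X_{2d})$ and $L=-\sum_jX_j^2$. The operator $L$ is
essentially self-adjoint on $C_c^\infty(G)$ \cite{Str86}.

Fix a smooth $\chi\ge0$ supported in $[\frac14,4]$ with
$\sum_{j\in\Z}\chi(4^{-j}\mu)=1$ for $\mu>0$, and put $\Xi_j=\chi(4^{-j}L)$. For
$g\in L^2(G)$ define the possibly infinite norms
\[
\|g\|_{\dot H^s}=\|L^{s/2}g\|_2,\qquad
\|g\|_{H^s}=\|(1+L)^{s/2}g\|_2,\qquad
\|g\|_{\dot B^s_{2,1}}=\sum_{j\in\Z}2^{js}\|\Xi_jg\|_2 .
\]
Clearly $\|g\|_{\dot H^s}\le\|g\|_{H^s}$ for $s\ge0$. We take
$u_0,v_0\in L^2(G)$ and $f\in L^1_{\rm loc}(\R;L^2(G))$, so that the solutions
belong to $C(\R;L^2(G))$. The estimates then extend by continuity to the
completions by which the homogeneous spaces are defined in \cite{BF}. Constants
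$C$ depend only on $d,m,p,q,r,a$.

We use two Euclidean inequalities. The first is Sobolev's inequality on the line:
for $2\le q<\infty$ and $F\in L^1(\R)$,
\begin{equation}\label{eq:sob}
\Big\|\int_\R e^{it\tau}F(\tau)\,d\tau\Big\|_{L^q_t}^2\le
C\int_\R|F(\tau)|^2|\tau|^{1-2/q}\,d\tau .
\end{equation}
The second is the Stein--Tomas theorem \cite[Chapter IX]{Ste93}: if $S$ is the
unit sphere of $\R^m$ and $0\le\frac1r\le\frac{m-1}{2(m+1)}$, then
\begin{equation}\label{eq:ST}
\Big\|\int_Se^{i\omega\cdot z}F(\omega)\,d\omega\Big\|_{L^r_z(\R^m)}\le
C\|F\|_{L^2(S)} .
\end{equation}
For $m=1$ we have $r=\infty$ and $S=\{\pm1\}$ with counting measure, and
\eqref{eq:ST} is trivial.

\section{Fourier analysis in the central variable}\label{s:fourier}

\subsection{The twisted Laplacian}
Let $g^\lambda(x)=(2\pi)^{-m/2}\int e^{-i\lambda\cdot z}g(x,z)\,dz$. Then
$(\nabla_Hg)^\lambda=\nabla^\lambda g^\lambda$ and
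$(Lg)^\lambda=L_\lambda g^\lambda$, where
\[
\nabla^\lambda=\nabla_x-\tfrac i2J_\lambda x,\qquad
L_\lambda=-\nabla^\lambda\cdot\nabla^\lambda .
\]

\begin{lemma}\label{l:landau}
Let $\lambda\ne0$. The space $L^2(\R^{2d})$ is the orthogonal sum of eigenspaces
$E_k^\lambda$, $k\in\N$, of $L_\lambda$, with eigenvalues $N_k|\lambda|$. For
$2\le p\le\infty$ and $\theta=\frac12-\frac1p$,
\begin{equation}\label{eq:bern}
\|h\|_p\le\big(|\lambda|^dN_k^{d-1}\big)^{\theta}\|h\|_2,\qquad h\in E_k^\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=|\lambda|$. Since $J_\lambda/\rho$ is an orthogonal complex structure,
there are orthonormal coordinates $x=(x',x'')\in\R^d\times\R^d$ in which
$J_\lambda x=\rho(-x'',x')$. For $\phi=\phi(\xi,\eta)$ on $\R^d\times\R^d$ set
\[
V\phi(x)=\Big(\frac\rho{2\pi}\Big)^{d/2}e^{-i\rho x'\cdot x''/2}
\int_{\R^d}e^{i\rho\eta\cdot x''}\phi(x'-\eta,\eta)\,d\eta .
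\]
The map $V$ preserves the Schwartz space and is unitary on $L^2(\R^{2d})$, by
Plancherel's theorem in $x''$. Differentiation gives
\begin{equation}\label{eq:V}
V^{-1}\nabla^\lambda V=(\nabla_\xi,\,-i\rho\,\xi),\qquad
V^{-1}L_\lambda V=-\Delta_\xi+\rho^2|\xi|^2 .
\end{equation}
The rescaled Hermite functions $\Phi_\alpha(\xi)$, $\alpha\in\N^d$, are an
orthonormal eigenbasis of this oscillator, with eigenvalues $(2|\alpha|+d)\rho$.
This proves the first claim, with $E_k^\lambda$ consisting of the functions
\[
h=V\Big(\sum_{|\alpha|=k}\Phi_\alpha(\xi)c_\alpha(\eta)\Big),\qquad
\|h\|_2^2=\sum_{|\alpha|=k}\|c_\alpha\|_2^2<\infty .
\]
There are at most $(k+1)^{d-1}\le N_k^{d-1}$ indices with $|\alpha|=k$.
Cauchy--Schwarz, first in $\eta$ and then in $\alpha$, gives
\[
|h(x)|\le\rho^{d/2}\sum_{|\alpha|=k}\|c_\alpha\|_2
\le(\rho^dN_k^{d-1})^{1/2}\|h\|_2 .
\]
We conclude by $\|h\|_p\le\|h\|_2^{1-2\theta}\|h\|_\infty^{2\theta}$.
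\end{proof}

\subsection{Functions of the sub-Laplacian}
By \eqref{eq:V} the operators $L_\lambda$ have the common core $\cS(\R^{2d})$, on
which they depend continuously on $\lambda$. They thus form a measurable family.
Their direct integral is a self-adjoint extension of the Fourier transform of
$L|_{C_c^\infty}$, so it is the Fourier transform of $L$. Hence
$(\varphi(L)g)^\lambda=\varphi(L_\lambda)g^\lambda$ for Borel functions $\varphi$
\cite[Theorem XIII.85]{RS78}.

Let $\Lambda_k^\lambda$ be the orthogonal projector onto $E_k^\lambda$, and define
$g_k$ by $g_k^\lambda=\Lambda_k^\lambda g^\lambda$. Then $g=\sum_kg_k$ and
\begin{equation}\label{eq:calc}
(\varphi(L)g_k)^\lambda=\varphi(N_k|\lambda|)\,g_k^\lambda,\qquad
\|g\|_{\dot H^s}^2=\sum_k\|g_k\|_{\dot H^s}^2
=\sum_k\int(N_k|\lambda|)^s\|g_k^\lambda\|_2^2\,d\lambda .
\end{equation}

\begin{remark}\label{r:trunc}
Define $T_n$ by
$(T_ng)^\lambda=\mathbf 1_{[1/n,n]}(|\lambda|)\sum_{k\le n}g_k^\lambda$. These
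orthogonal projectors commute with $L$, so they do not increase the norms $Y^s$,
and they tend strongly to the identity. If $u$ is one of the evolutions considered
above, then $T_nu$ is the evolution of the truncated data, and $T_nu\to u$ in
$L^2_{\rm loc}(\R\times G)$. Along a subsequence the convergence holds almost
everywhere, and Fatou's lemma gives
$\|u\|_{\mix}\le\sup_n\|T_nu\|_{\mix}$.

It is therefore enough to prove the estimates in terms of $Y^s$ for data in the
range of some $T_n$. On this range $L$ and $L^{-1}$ are bounded, and the sums over
$k$ and $j$ below are finite.
\end{remark}

\section{The free evolution: Proof of Proposition~\ref{p:main}}\label{s:proof}

We begin with the Euclidean estimate. The exponents $\beta,\theta,\gamma$ are
those of \eqref{eq:gamma}.

\begin{lemma}\label{l:half}
Let $a,N>0$, $2\le q\le\infty$ and $0\le\frac1r\le\frac{m-1}{2(m+1)}$. Let
$b\in L^2(\R^m)$ have compact support in $\R^m\setminus\{0\}$. If $q=\infty$,
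assume that this support lies in an annulus $\{R\le|\lambda|\le16R\}$. Then
\[
w(t,z)=\int_{\R^m}e^{i\lambda\cdot z+it(N|\lambda|)^a}b(\lambda)\,d\lambda
\quad\text{satisfies}\quad
\|w\|_{L^r_zL^q_t}\le CN^{-a/q}\big\||\lambda|^{\beta-a/q}\,b\big\|_{2},
\]
with $C$ depending only on $m,a,q,r$.
\end{lemma}

\begin{proof}
Rescaling $t$, we may take $N=1$. In polar coordinates
\[
w(t,z)=\int_0^\infty e^{it\rho^a}W(\rho,z)\,\frac{d\rho}\rho,\qquad
W(\rho,z)=\rho^m\int_Se^{i\rho\omega\cdot z}b(\rho\omega)\,d\omega .
\]
For each $z$ we have
\[
\|w(\cdot,z)\|_{L^q_t}^2\le
C\int_0^\infty|W(\rho,z)|^2\rho^{-2a/q}\,\frac{d\rho}\rho .
\]
For $q<\infty$ this is \eqref{eq:sob} with $\tau=\rho^a$ and $F=W/(a\tau)$. For
$q=\infty$ it is Cauchy--Schwarz on $[R,16R]$. By \eqref{eq:ST} and scaling,
$\|W(\rho,\cdot)\|_{L^r}\le C\rho^{m-m/r}\|b(\rho\,\cdot)\|_{L^2(S)}$. Minkowski's
inequality in $L^{r/2}_z$ now yields
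\[
\|w\|_{L^r_zL^q_t}^2\le
C\int_0^\infty\rho^{2m-2m/r-2a/q}\,\|b(\rho\,\cdot)\|_{L^2(S)}^2\,\frac{d\rho}\rho
=C\int_{\R^m}|\lambda|^{2\beta-2a/q}|b(\lambda)|^2\,d\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
By time reversal and Remark~\ref{r:trunc}, we may take the sign $+$ and assume
$g=T_ng$. If $q=\infty$, assume for the moment that $g$ has spectrum in an
interval $[R,16R]$. Then $g_k^\lambda$ vanishes unless
$R/N_k\le|\lambda|\le16R/N_k$.

By \eqref{eq:calc} we have $e^{itL^a}g=\sum_ku_k$, where
\[
u_k(t,x,z)=(2\pi)^{-m/2}\int_{\R^m}
e^{i\lambda\cdot z+it(N_k|\lambda|)^a}g_k^\lambda(x)\,d\lambda .
\]
For almost every $x$ this is a function of the kind treated in
Lemma~\ref{l:half}. Therefore
\begin{align*}
\|u_k\|_{L^r_zL^q_tL^p_x}
&\le\|u_k\|_{L^p_xL^r_zL^q_t}
&&\text{(Minkowski, $p\le q,r$)}\\
&\le CN_k^{-a/q}\big\||\lambda|^{\beta-a/q}g_k^\lambda(x)\big\|_{L^p_xL^2_\lambda}
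&&\text{(Lemma~\ref{l:half})}\\
&\le CN_k^{-a/q}\big\||\lambda|^{\beta-a/q}g_k^\lambda(x)\big\|_{L^2_\lambda L^p_x}
&&\text{(Minkowski, $p\ge2$)}\\
&\le CN_k^{(d-1)\theta-a/q}
\big\||\lambda|^{\beta+d\theta-a/q}g_k^\lambda(x)\big\|_{L^2_\lambda L^2_x}
&&\text{(Lemma~\ref{l:landau})}\\
&=CN_k^{-\gamma}\|g_k\|_{\dot H^s}.
\end{align*}
The last line follows from \eqref{eq:calc}, because $\beta+d\theta-a/q=s/2$ and
$(d-1)\theta-a/q=s/2-\gamma$. Since $\gamma>1/2$ by \eqref{eq:sum}, the triangle
and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:final}
\|e^{itL^a}g\|_{\mix}\le C\Big(\sum_kN_k^{-2\gamma}\Big)^{1/2}
\Big(\sum_k\|g_k\|_{\dot H^s}^2\Big)^{1/2}\le C\|g\|_{\dot H^s}.
\end{equation}
This is the claim for $q<\infty$.

If $q=\infty$, we apply \eqref{eq:final} to each $\Xi_jg$, whose spectrum lies in
$[4^{j-1},4^{j+1}]$. Since $\|\Xi_jg\|_{\dot H^s}\le2^{|s|}2^{js}\|\Xi_jg\|_2$,
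summation over $j$ gives the bound $C\|g\|_{\dot B^s_{2,1}}$.
\end{proof}

\section{The Schr\"odinger equation: Proof of Theorems~\ref{t:1}
and~\ref{t:2}}\label{s:schro}

The solution of \eqref{eq:S} is
$u(t)=e^{itL}u_0-i\int_0^te^{i(t-t')L}f(t')\,dt'$. Hence, almost everywhere,
\[
|u|\le|e^{itL}u_0|+\int_\R\big|e^{i(t-t')L}f(t')\big|\,dt' .
\]
The norm of $\mix$ is invariant under translations in $t$. Minkowski's integral
inequality and Proposition~\ref{p:main} with $a=1$, for which $s=\sigma$, give
\[
\|u\|_{\mix}\le C\|u_0\|_{Y^\sigma}+C\int_\R\|f(t')\|_{Y^\sigma}\,dt' .
\]
Finally $\sigma=2(\beta+d\theta-1/q)\ge0$ by \eqref{eq:sum}, so $\dot H^\sigma$ may
be replaced by $H^\sigma$. This proves Theorem~\ref{t:2}, and with it
Theorem~\ref{t:1}. \qed

\section{The wave equation: Proof of Theorem~\ref{t:3}}\label{s:wave}

The solution of \eqref{eq:W} is
\[
u(t)=\cos(t\sqrt L)\,u_0+\frac{\sin(t\sqrt L)}{\sqrt L}\,v_0
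+\int_0^t\frac{\sin((t-t')\sqrt L)}{\sqrt L}\,f(t')\,dt' .
\]
To prove \eqref{eq:W1} we truncate the data as in Remark~\ref{r:trunc}, so that
$L^{-1/2}$ is bounded on them. Write the sine and cosine in terms of
$e^{\pm it\sqrt L}$, and use Proposition~\ref{p:main} with $a=1/2$, for which
$s=\sigma+1$. The spectral theorem gives
$\|L^{-1/2}g\|_{Y^{\sigma+1}}\le2\|g\|_{Y^\sigma}$. Treating the integral as in
Section~\ref{s:schro}, we obtain \eqref{eq:W1}.

Estimate \eqref{eq:W2} follows from \eqref{eq:W1} and the following known
comparison of norms (see \cite{Fo75}), of which we give a direct proof.

\begin{lemma}
If $\sigma\ge0$ and $g,X_1g,\dots,X_{2d}\,g\in L^2(G)$, then
$\|g\|_{\dot H^{\sigma+1}}^2\le2\cdot3^\sigma\|\nabla_Hg\|_{\dot H^\sigma}^2$.
\end{lemma}

\begin{proof}
The operators $\partial_{\xi_j}$ and $\xi_j$ change the index of a Hermite
function by one. So by \eqref{eq:V} the components of $\nabla^\lambda g_k^\lambda$
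lie in $E^\lambda_{k-1}\oplus E^\lambda_{k+1}$, where $E_{-1}^\lambda=\{0\}$. For
almost every $\lambda$, integration by parts gives
\[
N_k|\lambda|\,\|g_k^\lambda\|_2^2=\|\nabla^\lambda g_k^\lambda\|_2^2
=\langle\nabla^\lambda g^\lambda,\nabla^\lambda g_k^\lambda\rangle
\le\big\|(\Lambda^\lambda_{k-1}+\Lambda^\lambda_{k+1})\nabla^\lambda g^\lambda\big\|_2\,
\|\nabla^\lambda g_k^\lambda\|_2 .
\]
Hence
\[
N_k|\lambda|\,\|g_k^\lambda\|_2^2\le
\|\Lambda^\lambda_{k-1}(\nabla_Hg)^\lambda\|_2^2
+\|\Lambda^\lambda_{k+1}(\nabla_Hg)^\lambda\|_2^2 .
\]
Multiply by $(N_k|\lambda|)^\sigma$, sum over $k$ and integrate in $\lambda$. Since
$N_k\le3N_{k\pm1}$ whenever $k\pm1\ge0$, the claim follows from \eqref{eq:calc}.
\end{proof}

\appendix
\section{On the conditions $p\le r$ and $p\le q$}\label{s:app}

These two conditions were used only in the first application of Minkowski's
inequality in Section~\ref{s:proof}. In \cite{BF} they are attributed to the
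method of proof. In fact the first is always necessary, and the second is
necessary on $\heis^d$.

\begin{proposition}
Let $p,q,r\in[2,\infty]$. Suppose that $\|e^{itL}g\|_{\mix}\le C\|g\|$ for all
$g$, where $\|\cdot\|$ is one of the norms of Section~\ref{s:prel}. Then $p\le r$.
If $m=1$, then also $p\le q$.
\end{proposition}

\begin{proof}
Let $g^\lambda(x)=\psi(\lambda)e^{-|\lambda||x|^2/4}$, where $\psi\ge0$ is a
nonzero function in $C_c^\infty(\R^m\setminus\{0\})$. A direct computation shows
that $g^\lambda\in E_0^\lambda$, so $\|g\|<\infty$. The function $u=e^{itL}g$ is
continuous and $u(0,0,0)>0$. Hence $|u|\ge c>0$ when $|t|,|x|,|z|\le\varepsilon$,
for some $\varepsilon>0$.

The map $Ax=\frac12[e_1,x]$ is onto $\R^m$, since each $J_\lambda$ with
$\lambda\neq0$ is invertible, and $Ae_1=0$. Left translation by $(Re_1,0)$
commutes with $L$ and preserves $\|g\|$. After a shift in $x$, it turns $u$ into
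$u_R(t,x,z)=u(t,x,z+RAx)$. So $\|u_R\|_{\mix}$ is bounded as $R\to\infty$.

For $R\ge1$ and $|z|\le cR$ with $c$ small, the set
$\{x:|x|\le\varepsilon,\ |z+RAx|\le\varepsilon\}$ has measure at least
$cR^{-m}$. Integrating over $|t|\le\varepsilon$ and $|z|\le cR$ gives
$\|u_R\|_{\mix}\gtrsim R^{m/r-m/p}$, so $p\le r$.

If $m=1$, take $\psi$ supported in $(0,\infty)$, so that
$u(t,x,z)=g(x,z+td)$. We use the same lower bound on the measure, with $z+td$ in
place of $z$. Integrating over $|t|\le cR/(2d)$ and $|z|\le c/2$ gives
$\|u_R\|_{\mix}\gtrsim R^{1/q-1/p}$, so $p\le q$.
\end{proof}

\end{document}
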